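\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
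\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\AlgCat}{\mathrm{Alg}_{\mathrm{cat}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Braid}{\mathrm{Braid}}
\newcommand{\SBim}{\mathrm{Sbim}}
\newcommand{\DMor}{\mathrm{DMor}}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\Kloc}{\mathbf{K}^b_{\mathrm{loc}}}
\newcommand{\Hloc}{H_{\mathrm{loc}}}
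\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\ob}{ob}

\title{A short proof of the braiding theorem for Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Mazel-Gee, Reutter, Stroppel and Wedrich proved that chain complexes of type A Soergel
bimodules form an $\EE_2$-monoidal $(\infty,2)$-category, and that the braiding is determined by
the Rouquier complex of one crossing together with compatibility with a fiber functor. We give a
short proof of existence and uniqueness, over any commutative ring, and of the general lifting
theorem behind them.

The proof compares the $(\infty,2)$-category with its ordinary homotopy category. Relative to the
fiber functor, the components of their endomorphism operads that contain the tensor products are
equivalent. The two therefore have the same braidings.
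\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The quantum link invariants of type A arise from braid group representations that factor through
Hecke algebras. Taken for all $n$ at once, the Hecke algebras $H_n$ are the endomorphism algebras
of a braided monoidal category with objects $n\in\N$. Each part of this structure has a
categorical counterpart.
\begin{enumerate}
\item The algebra $H_n$ lifts to the category $\SBim_n$ of Soergel bimodules over
$R_n=k[x_1,\dots,x_n]$ \cite{So}, and to the $\infty$-category $\Kb(\SBim_n)$ of bounded complexes
of them.
\item Placing braids side by side lifts to parabolic induction, that is, to the tensor product of
bimodules over $k$.
\item A crossing $\sigma$ lifts to the two-term Rouquier complex $F(\sigma)$ \cite{Ro}.
\end{enumerate}
Liu, Mazel-Gee, Reutter, Stroppel and Wedrich \cite{LMRSW} showed that these lifts fit together,
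with all higher coherences, into a braided monoidal $(\infty,2)$-category. We reprove their
theorem by reducing it directly to the classical description of $\EE_2$-structures on ordinary
categories.

\subsection{Monoidality theorem}

Fix a commutative ring $k$. We write $\St=\st_k^{B\Z}$ for the symmetric monoidal
$\infty$-category of small, stable, idempotent-complete, $k$-linear $\infty$-categories with a
$\Z$-action, and $\Cat[\St]$ for the $\infty$-categories enriched in it. The $\infty$-category
$\St$ is enriched in itself. The first result provides the objects that the braiding theorem is
about.

\begin{maintheorem}[{\cite[\S6]{LMRSW}; see \S\ref{subsec:construction}}]\label{thm:A}
There is an $\EE_1$-algebra $\Kloc(\SBim)$ in $\Cat[\St]$ with objects $n\in\N$, endomorphism
categories $\Kb(\SBim_n)$, all other hom-categories zero, and tensor product given by parabolic
induction. It has a monoidal enriched \emph{fiber functor}
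\[\Hloc\colon\Kloc(\SBim)\to\St,\]
which sends $n$ to the $\infty$-category of perfect complexes of graded $R_n$-modules, and a
complex of bimodules to the functor of tensoring with it.
\end{maintheorem}

\subsection{Braiding theorem}

\begin{maintheorem}[{\cite[Cor.~8.2.2]{LMRSW}; see Corollary~\ref{cor:main}}]\label{thm:B}
Consider the space of pairs consisting of an $\EE_2$-algebra structure on
$\Kloc(\SBim)\in\Cat[\St]$ and an $\EE_2$-structure on the functor $\Hloc$, both refining the
given $\EE_1$-structures. The subspace on which the braiding $1\otimes1\to1\otimes1$ is homotopy
equivalent to the Rouquier complex $F(\sigma)\sh{-1}$ is contractible.
\end{maintheorem}

The grading shift is the normalization of \cite[Cor.~8.2.2]{LMRSW}; it is forced by the
requirement that $\Hloc$ be braided. In \cite{LMRSW} the ring $k$ is a $\mathbb{Q}$-algebra, and
the result is deduced from a general lifting theorem \cite[Thm.~8.2.1]{LMRSW}. We prove that
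theorem too, as Theorem~\ref{thm:main}. For $\cK=\Kloc(\SBim)$, our formulation says that passing
to the homotopy $1$-category gives an equivalence
\begin{equation}\label{eq:slogan}
\{\text{$\EE_2$-structures on $\cK$ over $\St$}\}\xrightarrow{\ \simeq\ }
\{\text{braidings on $h_1\cK$ over $h_1\St$}\}.
\end{equation}
The morphisms of $h_1\cK$ are just homotopy equivalence classes of complexes.

\subsection{Context and proof outline for the braiding theorem}

\subsubsection{Earlier work}

Several ideas used here are due to \cite{LMRSW}: the fiber functor, the observation that it is
fully faithful on each $\SBim_n$, the notion of a prebraiding, and the restriction to those
components of the endomorphism operad of $\cK$ that contain the tensor products. In
\cite[\S8.4]{LMRSW} these components are identified with groupoids of functors
$(h_1\cB)^{r}\to h_1\cK$, where $\cB$ consists of the Bott--Samelson bimodules. This uses
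factorization systems on higher categories, enriched categories and operads. Such functors cannot
be composed with one another, so the braiding is then reached through auxiliary operads
$\mathbb{T}_2\otimes\EE_1\to\mathbb{A}_2\otimes\EE_1\to\EE_2$, and a connectivity theorem for the
last map, proved with $\infty$-categorical centralizers.

Liu \cite{Liu1} applies the same method to Soergel bimodules over complex oriented ring spectra,
and so obtains the braiding over $\Z$ as well. The operadic connectivity results are developed
further in \cite{Liu2,St}. Stroppel and Wedrich \cite{SW} construct explicit coherent naturality
data for the braiding in a dg model, and Elias and Hogancamp \cite{EH} prove related coherence
results for conjugation by Rouquier complexes. Neither of these two papers constructs an
$\EE_2$-structure, and we know of no earlier proof of Theorem~\ref{thm:B} by a method other than
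that of \cite{LMRSW}.

\subsubsection{Comparing two endomorphism operads}

Our argument has two new steps. The first is to fix a \emph{set} of objects. Among enriched
categories with given objects, a functor that is fully faithful on hom-categories is a
monomorphism. It follows that an equivalence between two iterated tensor product functors of $\cK$,
taken over $\St$, is determined by the isomorphism classes of its components. It exists as soon as
conjugation by these components takes products of Soergel bimodules to Soergel bimodules
(Proposition~\ref{prop:paths}). This replaces the factorization systems.

The second is to notice that the very same data then also describe the natural isomorphisms
between the iterated tensor product functors of $h_1\cK$. We can thus compare the endomorphism
operad of $\cK$ with that of $h_1\cK$ itself. On the relevant components the comparison is an
equivalence \emph{of operads}, which gives \eqref{eq:slogan}. This replaces the auxiliary operads,
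the centralizers and the connectivity theorem.

It remains to check that $F(\sigma)$ is invertible and that one generator slides through two
crossings. Only the existence of homotopy equivalences matters, so we need neither diagrammatic
calculus nor Rouquier canonicity. These two computations are of the standard kind found in
\cite{Ro}, and the splittings behind them are also used in \cite{Liu1}.

\subsubsection{What is assumed}

We use no result of \cite{LMRSW}. Besides the basic theory of $\infty$-categories and
$\infty$-operads, we cite the general facts about linear and enriched $\infty$-categories that are
needed to state Theorems~\ref{thm:A} and~\ref{thm:B}. They are recalled in
\S\S\ref{subsec:linear}, \ref{subsec:enriched} and~\ref{subsec:morita}. We also cite the classical
theorem that an $\EE_2$-algebra in ordinary categories is a braided monoidal category
(Theorem~\ref{thm:classical}).

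\subsection{Organization of the paper}

Section~\ref{sec:soergel} contains all computations with bimodules and uses only ordinary
categories. In Section~\ref{sec:enriched} we recall enriched $\infty$-categories and prove two
lemmas on subobjects, from which Section~\ref{sec:monoidal} deduces Theorem~\ref{thm:A}.
Section~\ref{sec:operads} gives a criterion for two algebras to have the same braidings. In
Section~\ref{sec:main} we verify it and prove Theorem~\ref{thm:B}.

\section{A prebraiding from Rouquier complexes}\label{sec:soergel}

\subsection{Review of Soergel bimodules and Rouquier complexes}

Grade $R=R_n$ by $\deg x_i=2$, and let $M\sh{j}$ denote $M$ with its grading raised by $j$. All
bimodules are graded, $k$ acts centrally, and maps have degree zero. We write $MN$ for
$M\otimes_RN$, and $\boxtimes$ for the tensor product over $k$, which takes an $R_m$-bimodule and
an $R_n$-bimodule to an $R_{m+n}$-bimodule. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
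\[U_i=R\otimes_{R^{s_i}}R,\qquad B_i=U_i\sh{-1}.\]
The category $\SBim_n$ of \emph{Soergel bimodules} is the closure of the \emph{Bott--Samelson
bimodules} $B_{i_1}\cdots B_{i_l}$, $l\ge0$, under finite direct sums, retracts and grading shifts.
The ring $R$ is free over $R^{s_i}$ with basis $1,x_i$, so Soergel bimodules are finitely generated
projective on either side. They are closed under $\otimes_R$ and $\boxtimes$.

Let $\mathrm{m}\colon U_i\to R$ be the multiplication map. We set
\[T_i=[\,U_i\xrightarrow{\ \mathrm{m}\ }R\,],\qquad F(\sigma_i)=T_i\sh{-1},\qquad
X_i=F(\sigma_i)\sh{-1},\]
with $U_i$ in homological degree zero. For $n=2$ we drop the index $i=1$.

In the commutative ring $U_1$ we write $x_j$ for $x_j\otimes1$ and $y_j$ for $1\otimes x_j$. Then
\begin{equation}\label{eq:U}
U_1=R[y_1]/\big((y_1-x_1)(y_1-x_2)\big),\qquad y_2=x_1+x_2-y_1,\qquad y_j=x_j\quad(j>2).
\end{equation}
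Two facts can be read off from this. First, the element
\[\delta=y_1-x_2=x_1-y_2\]
satisfies $y_j\delta=x_j\delta$ for all $j$, and $\mathrm{m}(\delta)=x_1-x_2$. Second, the kernel of
$\mathrm{m}$ is the free left $R$-module on $y_1-x_1$, and $y_1$ acts on it as $x_2$. Hence, for
$n=2$,
\begin{equation}\label{eq:swap}
\text{$X$ is quasi-isomorphic to $R_s$},
\end{equation}
where $R_s$ is $R$ with the right action twisted by $s=s_1$.

\subsection{Invertibility and the slide relations}

In both proofs below we use two standard manipulations. Composing a chain map with a homotopy
equivalence does not change the homotopy type of its cone. A component of a differential that is an
isomorphism between direct summands may be cancelled.

\begin{lemma}\label{lem:invertible}
The complex $X$ is invertible up to homotopy among bounded complexes over $\SBim_2$.
\end{lemma}

\begin{proof}
Let $T'=[R\sh2\xrightarrow{\delta}U]$, with $U$ in degree zero. The basis $1,x_1$ of the middle
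factor of $UU=R\otimes_{R^s}R\otimes_{R^s}R$ gives a decomposition $UU=U\oplus U\sh2$. The
differential of $UT=[UU\to U]$ is the identity on the first summand. So the projection $p$ to the
second summand is a homotopy equivalence $UT\to U\sh2$.

Now $T'T$ is the cone of the map $T\sh2\to UT$ induced by $\delta$. This map sends $1\otimes1$ to
$1\otimes x_1\otimes1-x_2\otimes1\otimes1$, so its composite with $p$ is the projection
$T\sh2\to U\sh2$. The cone of this projection is homotopy equivalent to $R\sh2$, whence
$T'T\simeq R\sh2$. Exchanging the left and right actions reverses tensor products and fixes $T$ and
$T'$. Thus also $TT'\simeq R\sh2$.
\end{proof}

\begin{lemma}\label{lem:slide}
For $n=3$ there are homotopy equivalences
\[X_2X_1B_2\simeq B_1X_2X_1\qquad\text{and}\qquad X_1X_2B_1\simeq B_2X_1X_2.\]
\end{lemma}

\begin{proof}
Renaming $x_1\leftrightarrow x_3$ exchanges the two claims, so it suffices to show that
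$T_2T_1U_2\simeq U_1T_2T_1$. Since $\SBim_3$ is a full subcategory, we may work with complexes of
arbitrary bimodules. Put
\[Q=R^{s_2},\qquad V=Q\otimes_{R^{S_3}}Q,\qquad W=R\otimes_{R^{S_3}}R.\]
As left $Q$-modules, $V$ has basis $1,y_1,y_1^2$ and $U_1$ has basis $1,y_1,x_2,x_2y_1$. We have
$x_1\in Q$, and \eqref{eq:U} gives $y_1^2=x_2y_1+x_1y_1-x_1x_2$ in $U_1$. So $1,y_1,\delta,y_1^2$ is
also a basis of $U_1$. The evident map $V\to U_1$ is therefore injective, and as $Q$-bimodules
\[U_1=V\oplus Q\delta,\qquad R=Q\oplus Q(x_1-x_2).\]
The map $\mathrm{m}$ respects these decompositions and is an isomorphism on the second summands.
Thus the inclusion $[V\to Q]\subset T_1$ is a homotopy equivalence of complexes of $Q$-bimodules.
Applying $R\otimes_Q-\otimes_QR$ gives a homotopy equivalence $[W\to U_2]\to U_2T_1U_2$.

The complex $T_2T_1U_2$ is the shifted cone of $\mathrm{m}\otimes\id\colon U_2T_1U_2\to T_1U_2$. It
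is thus homotopy equivalent to the shifted cone of the composite
\[[W\to U_2]\longrightarrow T_1U_2=[U_1U_2\to U_2].\]
Both components of this composite send $1\otimes1$ to $1\otimes\dots\otimes1$, so the second is the
identity of $U_2$. Cancelling it leaves
\[T_2T_1U_2\simeq[W\to U_1U_2],\qquad a\otimes b\mapsto a\otimes1\otimes b.\]
Finally, exchange the left and right actions and rename $x_1\leftrightarrow x_3$. This operation
reverses tensor products and exchanges the indices $1$ and $2$. It fixes $[W\to U_1U_2]$ and takes
$T_2T_1U_2$ to $U_1T_2T_1$.
\end{proof}

\subsection{Prebraidings}\label{subsec:prebraidings}

\begin{definition}[{\cite[\S2.4]{LMRSW}}]
Let $\iota\colon\cB\to\cM$ and $h\colon\cM\to\cN$ be monoidal functors between ordinary monoidal
categories, with $\cN$ symmetric. A \emph{prebraiding} on $\iota$ is a family of isomorphisms
$\beta_{a,b}\colon\iota a\boxtimes\iota b\to\iota b\boxtimes\iota a$, natural in $a,b\in\cB$, that
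satisfies the hexagon identities
\begin{equation}\label{eq:hexagon}
\beta_{a\boxtimes b,c}=(\beta_{a,c}\boxtimes\id)(\id\boxtimes\beta_{b,c}),\qquad
\beta_{a,b\boxtimes c}=(\id\boxtimes\beta_{a,c})(\beta_{a,b}\boxtimes\id).
\end{equation}
Here the associators and the structure isomorphisms of $\iota$ are suppressed. The prebraiding
lies \emph{over $\cN$} if $h$ takes each $\beta_{a,b}$ to the symmetry of $\cN$. A prebraiding on
$\id_\cM$ is the same as a braiding on $\cM$.
\end{definition}

We apply this to three strict monoidal categories with set of objects $\N$. In $\sK$, the
endomorphisms of $n$ are the homotopy equivalence classes of bounded complexes over $\SBim_n$, and
there is only a zero morphism between distinct objects. Composition is $\otimes_R$ and the tensor
product is $\boxtimes$. Let $\sB\subset\sK$ be the monoidal subcategory generated by the object $1$
and the endomorphism $B$ of $2$; its morphisms are the Bott--Samelson bimodules. In $\sD$, the
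morphisms $m\to n$ are the isomorphism classes of those objects in the derived category of
$(R_n,R_m)$-bimodules that are perfect over $R_n$, and both operations are derived tensor products.
It is symmetric monoidal, and its symmetry at $(1,1)$ is $R_s$. Passing to the derived category
defines a monoidal functor $\sH\colon\sK\to\sD$.

\begin{proposition}\label{prop:prebraiding}
There is exactly one prebraiding on $\sB\subset\sK$ with $\beta_{1,1}=X$. It lies over $\sD$.
\end{proposition}

\begin{proof}
By \eqref{eq:hexagon}, the isomorphisms $\beta_{0,n}$ and $\beta_{n,0}$ are idempotent, hence
identities, and all other $\beta_{m,n}$ are determined by $\beta_{1,1}$. This proves uniqueness. It
also shows that $\sH\beta$ is the symmetry of $\sD$, since both satisfy \eqref{eq:hexagon} and they
agree at $(1,1)$ by \eqref{eq:swap}.

For existence, let $\beta_{m,n}$ be the cabled crossing. This is the product of the $X_{a+b-1}$ over
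all $1\le a\le m$ and $1\le b\le n$, where the factor $(a,b)$ stands to the left of a different
factor $(a',b')$ whenever $a\le a'$ and $b\ge b'$. Two factors whose order is not prescribed have
indices differing by at least $2$, so they commute and the product is well defined. Cutting the
$m\times n$ grid in two, in either direction, gives \eqref{eq:hexagon}. Each $\beta_{m,n}$ is
invertible by Lemma~\ref{lem:invertible}.

For naturality, consider the endomorphisms $u$ of objects $m$ that satisfy
\[\beta_{m,n}(u\boxtimes\id_n)=(\id_n\boxtimes u)\beta_{m,n},\qquad
\beta_{n,m}(\id_n\boxtimes u)=(u\boxtimes\id_n)\beta_{n,m}\]
for all $n$. By \eqref{eq:hexagon} they form a monoidal subcategory, and it is enough to test
$n=1$. For $u=B$ and $n=1$ we have $\beta_{2,1}=X_1X_2$ and $\beta_{1,2}=X_2X_1$, and the two
equations are Lemma~\ref{lem:slide}.
\end{proof}

\section{Graded-linear and enriched \texorpdfstring{$\infty$}{infinity}-categories}
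\label{sec:enriched}

\subsection{Graded-linear \texorpdfstring{$\infty$}{infinity}-categories}\label{subsec:linear}

Let $\add$ and $\st$ be the $\infty$-categories of small idempotent-complete additive,
respectively stable, $\infty$-categories. Both are presentably symmetric monoidal, with tensor
products corepresenting the functors that are additive, respectively exact, in each variable. The
forgetful functor $\st\to\add$ has the symmetric monoidal left adjoint
$\Kb(A)=(\mathcal{P}_\Sigma(A)\otimes\mathrm{Sp})^\omega$; see \cite[\S\S4.8.1--4.8.2]{HA} and
\cite[\S4]{GGN}. The unit $A\to\Kb(A)$ is fully faithful, and for an ordinary additive category it
is the inclusion into the $\infty$-category of bounded complexes
\cite[\S2.1, Thm.~2.2.9]{ES}.

Let $\Lambda$ be the symmetric monoidal category of finitely generated projective graded
$k$-modules. We set
\[\Add=\Mod_\Lambda(\add),\qquad\St=\Mod_{\Kb(\Lambda)}(\st).\]
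Then $\Kb$ induces a symmetric monoidal left adjoint $\Add\to\St$ of the forgetful functor, with
the same unit. Since $\Lambda$ is the group algebra of $\Z$ over the finitely generated projective
$k$-modules, these are the $\infty$-categories $\Fun(B\Z,\add_k)$ and $\Fun(B\Z,\st_k)$ of
$k$-linear categories with $\Z$-action, under Day convolution
\cite[Thm.~4.8.4.6, Prop.~4.8.5.21]{HA}. We call the action of $\Z$ the \emph{shift}.

\begin{observation}\label{obs:add}
Call a full subcategory of an object of $\Add$ \emph{closed} if it is closed under finite sums,
retracts and shifts.
\begin{enumerate}
\item The forgetful functor $\Add\to\Cat_\infty$ is conservative and preserves limits. In
particular, fully faithful morphisms in $\Add$ are monomorphisms. Their images are precisely the
closed subcategories, because $k$ generates $\Lambda$ as a closed subcategory.
\item The objects $a_1\otimes\dots\otimes a_r$ generate a tensor product
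$A_1\otimes\dots\otimes A_r$ in $\Add$ as a closed subcategory. Indeed, the universal multilinear
functor factors through the closed subcategory that they generate, so the inclusion of this
subcategory has a section.
\end{enumerate}
\end{observation}

\subsection{Recollections on enriched \texorpdfstring{$\infty$}{infinity}-categories}
\label{subsec:enriched}

Let $\WW$ be presentably symmetric monoidal. A \emph{categorical algebra} $\cC\in\AlgCat[\WW]$ has a
space of objects $\ob\cC$, hom-objects $\cC(a,b)\in\WW$, and a coherent composition. We use the
following facts from \cite[\S\S4--5]{GH}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The functor $\ob\colon\AlgCat[\WW]\to\cS$ to spaces is a Cartesian fibration. The
pullback $f^*\cC$ along $f\colon I\to\ob\cC$ has hom-objects $\cC(fa,fb)$. The fiber $\Alg_I[\WW]$
consists of the algebras over a nonsymmetric $\infty$-operad with colors $I\times I$, which is an
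ordinary operad if $I$ is a set. In particular, limits and equivalences in $\Alg_I[\WW]$ are
detected on hom-objects.
\item\label{E2} The $\infty$-category $\AlgCat[\WW]$ is symmetric monoidal. The tensor product takes
products of object spaces and tensor products of hom-objects.
\item\label{E3} Call $\cC$ \emph{complete} if each path space $\Path_{\ob\cC}(a,b)$ maps by an
equivalence to the space $\Eq_\cC(a,b)\subset\Map(\mathbf{1},\cC(a,b))$ of invertible
$1$-morphisms. The complete objects form $\Cat[\WW]$. This is a symmetric monoidal reflective
localization of $\AlgCat[\WW]$, which inverts precisely the fully faithful and essentially
surjective functors.
\item\label{E4} Both $\AlgCat[-]$ and $\Cat[-]$ take lax symmetric monoidal functors to lax
symmetric monoidal functors, and symmetric monoidal left adjoints to symmetric monoidal left
adjoints.
\end{enumerate}
By \ref{E4}, the forgetful functor $\Cat[\St]\to\Cat[\Add]$, which we omit from the notation, has a
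symmetric monoidal left adjoint $\Kloc$ that applies $\Kb$ to hom-categories. For $A$ in $\Add$ or
$\St$, the space $\Map(\mathbf{1},A)$ is the maximal subgroupoid $A^\simeq$. Applying
$A\mapsto\pi_0(A^\simeq)$ to hom-categories gives the lax symmetric monoidal \emph{homotopy
category} functor $h_1$. Its target is the $(2,1)$-category $\Cat_1=\Cat[\mathrm{Set}]$ of ordinary
categories.

\subsection{Faithful functors and subalgebras}

As in \cite{LMRSW}, we call a morphism in $\AlgCat[\Add]$ \emph{faithful} if it is fully faithful on
all hom-categories. A faithful functor need not be a monomorphism, but it is one if it does not
change the objects.

\begin{lemma}\label{lem:mono}
Let $j\colon\cY'\to\cY$ be a faithful morphism in $\AlgCat[\Add]$ such that $\ob j$ is an
equivalence. The space of lifts of a morphism $\Phi\colon\cX\to\cY$ along $j$ is contractible if
$\Phi$ takes every $1$-morphism into the essential image of $j$, and is empty otherwise.
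\end{lemma}

\begin{proof}
After pulling back along $\ob\Phi$, we may work in a single fiber $\Alg_I[\Add]$. By \ref{E1} and
Observation~\ref{obs:add}(1), the diagonal of $j$ is an equivalence, so $j$ is a monomorphism. The
space of lifts is therefore empty or contractible. It is nonempty if and only if
$\cX\times_\cY\cY'\to\cX$ is an equivalence, and on hom-categories this is the stated condition.
\end{proof}

The next lemma is standard and is needed only for Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:subalgebra}
Let $A$ be an algebra over an ordinary nonsymmetric colored operad $\cO$ in a monoidal
$\infty$-category $\WW$. For each color $c$ let $A'_c\to A_c$ be a monomorphism. Assume that for each
operation $(c_1,\dots,c_r)\to c$ the induced map $A'_{c_1}\otimes\dots\otimes A'_{c_r}\to A_c$
factors through $A'_c$. Then the given monomorphisms are the components of a unique map of
$\cO$-algebras $A'\to A$.
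\end{lemma}

\begin{proof}
Give $\Fun([1],\WW)$ the pointwise tensor product and map it to $\WW$ by taking targets. Let $\cO'$
be the full suboperad of $\cO\times_\WW\Fun([1],\WW)$ on the colors $(c,A'_c\to A_c)$. The algebra
maps in question are the sections of $\cO'\to\cO$. This map is surjective on colors. On spaces of
operations, its fibers are the spaces of factorizations in the hypothesis, which are contractible.
So it is an equivalence.
\end{proof}

\section{The monoidal \texorpdfstring{$(\infty,2)$}{(infinity,2)}-category and its fiber functor}
\label{sec:monoidal}

\subsection{The target of the fiber functor}\label{subsec:morita}

Internal homs make $\St$ a large symmetric monoidal $\St$-enriched $\infty$-category
\cite[Cor.~7.4.13]{GH}, \cite{He}. Let $P=\Perf(R_1)\in\St$ be the $\infty$-category of perfect
complexes of graded $R_1$-modules. Let $\DMor\subset\St$ be the full enriched subcategory on the
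tensor powers of $P$; it is a commutative algebra in $\Cat[\St]$.

Derived Morita theory \cite[Thms.~4.8.4.1 and~4.8.5.16, \S7.1.2]{HA}, applied over the derived
$\infty$-category of graded $k$-modules, describes $\DMor$ as follows. We have
$P^{\otimes n}\simeq\Perf(R_n)$. The hom-category from $P^{\otimes m}$ to $P^{\otimes n}$ is the full
subcategory of the derived $\infty$-category of graded $(R_n,R_m)$-bimodules on the objects that
are perfect over $R_n$. Composition and tensor product are the derived tensor products, and the
symmetry of $P\otimes P$ is $R_s$.\footnote{The paper \cite{LMRSW} uses right modules. This makes no
difference, since the $R_n$ are commutative and exchanging the two actions preserves $\SBim_n$
and~$X$.} Thus $h_1\DMor\simeq\sD$. As ordinary bimodules embed fully faithfully in their derived
$\infty$-category, $\SBim_n$ is a closed subcategory of $\DMor(P^{\otimes n},P^{\otimes n})$.

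\subsection{Proof of the monoidality theorem}\label{subsec:construction}

\begin{proposition}\label{prop:sbim}
There are an $\EE_1$-algebra $\SBim$ in $\Cat[\Add]$, a faithful monoidal functor $\SBim\to\DMor$
and an object $1$ over $P$ with the following properties. Every object is equivalent to a power
$n=1^{\otimes n}$, and the image of $\SBim(m,n)$ in $\DMor(P^{\otimes m},P^{\otimes n})$ is
$\SBim_n$ if $m=n$ and zero otherwise. These data are unique up to equivalence.
\end{proposition}

\begin{proof}
Since $\N$ is the free $\EE_1$-space on a point, $P$ determines an $\EE_1$-map
$\nu\colon\N\to\ob\DMor$. The symmetric monoidal functor $\ob$ has a right adjoint $E$, which equips
a space with terminal hom-objects. As $E$ is lax symmetric monoidal,
\[\nu^*\DMor\simeq\DMor\times_{E(\ob\DMor)}E(\N)\]
is an $\EE_1$-algebra in $\AlgCat[\Add]$ with an $\EE_1$-map to $\DMor$.

The prescribed subcategories contain the identities and are closed under composition. By
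Lemma~\ref{lem:subalgebra} in $\Add$, they define a faithful morphism $\cC\to\nu^*\DMor$ in
$\Alg_{\N}[\Add]$. By Lemma~\ref{lem:mono}, this is a monomorphism in $\AlgCat[\Add]$. By the same
lemma and Observation~\ref{obs:add}(2), each multiplication $\cC^{\otimes r}\to\nu^*\DMor$, $r\ge0$,
factors through it, because Soergel bimodules are closed under $\boxtimes$. So
Lemma~\ref{lem:subalgebra}, now in $\AlgCat[\Add]$, makes $\cC\to\nu^*\DMor$ a map of
$\EE_1$-algebras. Let $\SBim$ be the completion of $\cC$.

Any other solution $\cC'$ is the completion of its pullback along the $\EE_1$-map $\N\to\ob\cC'$
given by the object $1$. This pullback is an $\EE_1$-subalgebra of $\nu^*\DMor$ with the same
hom-categories as $\cC$. It agrees with $\cC$ by the uniqueness in Lemma~\ref{lem:subalgebra}.
\end{proof}

The monoidal $2$-category of Soergel bimodules of \cite[\S\S6.2--6.3]{LMRSW} has these properties,
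so it agrees with ours.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply the symmetric monoidal functor $\Kloc$ to $\SBim$. Let
$\Hloc\colon\Kloc(\SBim)\to\DMor\subset\St$ be the $\EE_1$-map adjoint to $\SBim\to\DMor$.
\end{proof}

\begin{observation}\label{obs:h1}
Before completion, all of these algebras have $\N$ as their monoid of objects. Passing to
isomorphism classes in the hom-categories therefore identifies the monoidal functor
$h_1\Kloc(\SBim)\to h_1\DMor$ with the strict monoidal functor $\sH\colon\sK\to\sD$. Under this
identification $\sB\subset\sK$ factors through $h_1\SBim$.
\end{observation}

\section{Braidings via \texorpdfstring{$\infty$}{infinity}-operads}\label{sec:operads}

\subsection{Spaces of braidings}

Let $A\colon\EE_1\to\cO$ be an algebra in an $\infty$-operad. Its \emph{space of braidings} is the
space
\[\Braid_\cO(A)=\Map_{\EE_1/}(\EE_2,\cO)\]
of maps of $\infty$-operads under $\EE_1$.

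If $D$ is a commutative algebra in a symmetric monoidal $\infty$-category $\WW$, then $\WW_{/D}$ is
symmetric monoidal and $\Alg_{\EE_n}(\WW_{/D})\simeq\Alg_{\EE_n}(\WW)_{/D}$
\cite[Thm.~2.2.2.4]{HA}. This construction is natural for lax symmetric monoidal functors. For an
$\EE_1$-map $A\to D$ we abbreviate $\Braid_{\WW_{/D}}(A)$ to $\Braid_{/D}(A)$. It is the space of
pairs of an $\EE_2$-structure on $A$ and an $\EE_2$-structure on $A\to D$, refining the given
$\EE_1$-structures.

\begin{theorem}[{\cite[\S5]{JS}, \cite[Ex.~5.1.2.4]{HA}; see also \cite[Chs.~5--6]{Fr}}]
\label{thm:classical}
The $\EE_1$-, $\EE_2$- and $\EE_\infty$-algebras in $\Cat_1$ form the $(2,1)$-categories of
monoidal, braided monoidal and symmetric monoidal categories, compatibly with the forgetful
functors. The braiding is the image of the positive half turn in $\EE_2(2)$.
\end{theorem}

In particular, for a monoidal functor from an ordinary monoidal category $\cM$ to a symmetric one
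$\cN$, the space $\Braid_{/\cN}(\cM)$ is the set of braidings on $\cM$ over $\cN$ in the sense of
\S\ref{subsec:prebraidings}.

\subsection{Comparing spaces of braidings}

For $w\in S_r=\EE_1(r)$, write $\mu_w$ for the corresponding $r$-fold multiplication of $A$. It is a
point in the space of operations $(A,\dots,A)\to A$.

\begin{lemma}\label{lem:operad}
Let $\Psi\colon\cO\to\cO'$ be a map of $\infty$-operads and $A$ an $\EE_1$-algebra in $\cO$. Assume
that
\[\Psi\colon\Path(\mu_v,\mu_w)\to\Path(\Psi\mu_v,\Psi\mu_w)\]
is an equivalence for all $r\ge0$ and $v,w\in S_r$. Then
$\Braid_\cO(A)\to\Braid_{\cO'}(\Psi A)$ is an equivalence.
\end{lemma}

\begin{proof}
A braiding provides a path between the two binary multiplications. By assumption such a path exists
in $\cO$ if and only if it exists in $\cO'$. If it does not, both spaces of braidings are empty. So
assume that it does.

Let $h\cO$ be the ordinary operad obtained by applying $\pi_0$ to the spaces of operations. The
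algebra $A$ is commutative in $h\cO$, so $\EE_1\to h\cO$ extends uniquely to $\EE_\infty$. As the
spaces $\EE_2(r)$ are connected, $h\EE_2=\EE_\infty$, and hence $\Braid_{h\cO}(A)$ is contractible.
So is the space of braidings in the terminal operad $\EE_\infty$. Now put
\[\cP=\cO\times_{h\cO}\EE_\infty.\]
Since $\Map_{\EE_1/}(\EE_2,-)$ preserves pullbacks, $\Braid_\cP(A)\to\Braid_\cO(A)$ is an
equivalence. The same holds for $\cP'=\cO'\times_{h\cO'}\EE_\infty$.

The operad $\cP$ has one color up to equivalence, and its space of $r$-ary operations is the
component of the $r$-fold multiplication of $A$. Likewise for $\cP'$. On operations, the map
$\cP\to\cP'$ induced by $\Psi$ is thus a map of connected spaces, and it is an equivalence on loop
spaces by assumption. So it is an equivalence of operads under $\EE_1$.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Statement of the main theorem}

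Throughout this section, $\cC$ is an $\EE_1$-algebra in $\Cat[\Add]$, $\cD$ is a commutative algebra
in $\Cat[\St]$, and $\cC\to\cD$ is a faithful $\EE_1$-map in $\Cat[\Add]$. We write
$\cK=\Kloc(\cC)$, and $H\colon\cK\to\cD$ for the adjoint $\EE_1$-map. The unit $\cC\to\cK$ is
faithful and essentially surjective. The functor $H$ need not be faithful.

\begin{theorem}\label{thm:main}
In this situation the following hold.
\begin{enumerate}
\item\label{main1} The map $h_1\colon\Braid_{/\cD}(\cK)\to\Braid_{/h_1\cD}(h_1\cK)$ is an
equivalence. Its target is the set of braidings on $h_1\cK$ over $h_1\cD$.
\item\label{main2} Let $\iota\colon\cB\to h_1\cC$ be an essentially surjective monoidal functor from
an ordinary monoidal category. Assume that for all $a,b\in\cB$ the image of $\cB(a,b)$ generates
$\cC(\iota a,\iota b)$ under finite sums, retracts and shifts. Then restriction is a bijection from
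the set in \eqref{main1} to the set of prebraidings on $\cB\to h_1\cK$ over $h_1\cD$.
\end{enumerate}
\end{theorem}

The two parts of \cite[Thm.~8.2.1]{LMRSW} follow by taking for $\cB$ the homotopy category of $\cC$
and that of a monoidal $(\infty,2)$-category generating $\cC$. Before giving the proof, we deduce
Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:main}
The space $\Braid_{/\St}(\Kloc(\SBim))$ is equivalent to the set of prebraidings on $\sB\subset\sK$
over $\sD$. Its subspace on which the braiding at $(1,1)$ is homotopy equivalent to
$X=F(\sigma)\sh{-1}$ is contractible.
\end{corollary}

\begin{proof}
The fiber functor lands in the full symmetric monoidal subcategory $\DMor\subset\St$, and the
induced symmetric monoidal functor between overcategories is fully faithful. So we may replace
$\St$ by $\DMor$. The first claim is then Theorem~\ref{thm:main} for $\cC=\SBim$, $\cD=\DMor$ and
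$\cB=\sB$, by Proposition~\ref{prop:sbim} and Observation~\ref{obs:h1}. The equivalence sends an
$\EE_2$-structure to the homotopy equivalence classes of its braiding $1$-morphisms. By
Proposition~\ref{prop:prebraiding}, the subspace in question corresponds to a single element.
\end{proof}

One may enlarge $\sB$ by grading shifts and zero morphisms, as is done in \cite{LMRSW}.
Theorem~\ref{thm:main}\eqref{main2} applies to that category equally well.

\subsection{Equivalences between functors over the fiber functor}

Fix $r\ge0$ and a set $I$ with a map $I\to\ob\cC$ that is surjective on components. The spaces of
$r$-ary operations on $\cK\in\Cat[\St]_{/\cD}$ and on $h_1\cK\in(\Cat_1)_{/h_1\cD}$ are
\[M=\Map_{/\cD}(\cK^{\otimes r},\cK),\qquad
\overline M=\Map_{/h_1\cD}\big((h_1\cK)^r,h_1\cK\big).\]
Let $F,G\in M$, and assume that $F$ is induced by a functor $F_0\colon\cC^{\otimes r}\to\cC$ over
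$\cD$. Since $F$ and $G$ lie over $\cD$, they come with an equivalence $\theta\colon HF\simeq HG$.
The paths from $h_1F$ to $h_1G$ in $\overline M$ form the set of natural isomorphisms that $H$ takes
to $\theta$.

\begin{definition}
Let $\Adm(F,G)$ be the set of \emph{admissible} families of isomorphisms
$(\eta_x\colon Fx\to Gx)_{x\in I^r}$ in $h_1\cK$, meaning those with the following two properties.
\begin{enumerate}[label=(\alph*)]
\item\label{adm1} For every $x$ we have $H\eta_x=\theta_x$ in $h_1\cD$.
\item\label{adm2} For every $r$-tuple $u\colon x\to y$ of $1$-morphisms of $\cC$, the $1$-morphism
$\eta_y^{-1}\circ G(u)\circ\eta_x$ lies in the full subcategory
$\cC(F_0x,F_0y)\subset\cK(Fx,Fy)$.
\end{enumerate}
\end{definition}

A natural isomorphism $\eta\colon h_1F\to h_1G$ satisfies \ref{adm2}, because then the $1$-morphism
in question is $F(u)$. So taking components defines the second map in the following statement.

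\begin{proposition}\label{prop:paths}
Both maps
\[\Path_M(F,G)\xrightarrow{\ h_1\ }\Path_{\overline M}(h_1F,h_1G)\longrightarrow\Adm(F,G)\]
are equivalences.
\end{proposition}

\begin{proof}
The second map is an injection of sets, because every object of $(h_1\cK)^r$ is isomorphic to one
indexed by $I^r$. It therefore suffices to show that the composite is an equivalence.

\emph{Step 1: fixing the objects.} Let $\cX\in\AlgCat[\Add]$ be the $r$-th tensor power of the
pullback of $\cC$ to $I$. Its space of objects is the set $I^r$. By \ref{E3} and \ref{E4},
completing $\cX$ and applying $\Kloc$ gives $\cK^{\otimes r}$. By adjunction, $M$ is thus the space
of maps $\cX\to\cK$ over $\cD$ in $\AlgCat[\Add]$. Recording their effect on objects defines
\[p\colon M\to M_0=\Map_{/\ob\cD}(I^r,\ob\cK).\]

\emph{Step 2: paths in the base.} As $\cK$ and $\cD$ are complete, $\Path_{M_0}(pF,pG)$ is the
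product over $x\in I^r$ of the fibers at $\theta_x$ of the maps
\begin{equation}\label{eq:Eq}
H\colon\Eq_\cK(Fx,Gx)\to\Eq_\cD(HFx,HGx).
\end{equation}
The map \eqref{eq:Eq} takes each component by an equivalence onto a component. Indeed, composing
with the inverse of a $1$-morphism in the given component reduces this claim to the components of
the identity in $\cK(Fx,Fx)^\simeq$ and $\cD(HFx,HFx)^\simeq$. Since $\cC\to\cK$ and $\cC\to\cD$ are
faithful, both are identified with the component of the identity in $\cC(F_0x,F_0x)^\simeq$.

So the fiber of \eqref{eq:Eq} at $\theta_x$ is the set of components lying over that of $\theta_x$.
Hence $\Path_{M_0}(pF,pG)$ is the set of families $\eta$ satisfying \ref{adm1}, and the composite in
the proposition is the map induced by $p$. It remains to show that the space of paths from $F$ to
$G$ above a given $\eta$ is contractible if \ref{adm2} holds, and is empty otherwise.

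\emph{Step 3: paths in the fiber.} This is the space of paths from $F$ to $G^\eta$ in the fiber
$p^{-1}(pF)$, where $G^\eta$ is obtained by transporting $G$ backwards along $\eta$. The transport
is a path from $G^\eta$ to $G$ above $\eta$. It induces a natural isomorphism on homotopy
categories, so that
\begin{equation}\label{eq:conjugate}
G^\eta(u)=\eta_y^{-1}\circ G(u)\circ\eta_x\quad\text{in }h_1\cK.
\end{equation}

Let $f\colon I^r\to\ob\cC$ be the effect of $F_0$ on objects. We use the same letter for its
composites to $\ob\cK$ and $\ob\cD$. By \ref{E1}, the fiber $p^{-1}(pF)$ is the target of the map
\begin{equation}\label{eq:fiber}
\Map_{/f^*\cD}(\cX,f^*\cC)\longrightarrow\Map_{/f^*\cD}(\cX,f^*\cK),
\end{equation}
where the mapping spaces are formed in $\Alg_{I^r}[\Add]$. Now we apply Lemma~\ref{lem:mono} twice.
For $f^*\cC\to f^*\cD$, it shows that the source of \eqref{eq:fiber} is contractible, as it
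contains $F_0$. For $f^*\cC\to f^*\cK$, it shows that \eqref{eq:fiber} is the inclusion of those
components whose points take all $1$-morphisms of $\cX$ into $f^*\cC$.

These points therefore form a single contractible component, namely that of $F$. By
Observation~\ref{obs:add}(2) and \eqref{eq:conjugate}, the point $G^\eta$ lies in it if and only if
\ref{adm2} holds.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{main1} Being lax symmetric monoidal, $h_1$ induces a map of $\infty$-operads
\[\Cat[\St]_{/\cD}\to(\Cat_1)_{/h_1\cD}.\]
The $\EE_1$-structure of $\cK$ over $\cD$ is induced by that of $\cC$. So every multiplication
$\mu_w$ of $\cK$ is induced by a functor $\cC^{\otimes r}\to\cC$ over $\cD$, and
Proposition~\ref{prop:paths} verifies the hypothesis of Lemma~\ref{lem:operad}. This gives the
equivalence. Its target is described by Theorem~\ref{thm:classical}.

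\eqref{main2} We must show that a prebraiding $\beta$ on $\cB\to h_1\cK$ over $h_1\cD$ extends
uniquely to a braiding over $h_1\cD$. Take $r=2$, let $I$ be the set of objects of $\cB$, and let
$F$ and $G$ be the tensor product of $\cK$ and its opposite. Then $\theta$ is the symmetry of
$\cD$, so the family $(\beta_x)_{x\in I^2}$ satisfies \ref{adm1}.

For \ref{adm2}, fix $x,y\in I^2$ and consider the functor
\[(u_1,u_2)\longmapsto\beta_y^{-1}\circ(u_2\boxtimes u_1)\circ\beta_x\in\cK(Fx,Fy)\]
on pairs of $1$-morphisms of $\cC$. If $u_1$ and $u_2$ come from $\cB$, its value is isomorphic to
$u_1\boxtimes u_2$ by the naturality of $\beta$, and so lies in the closed subcategory
$\cC(F_0x,F_0y)$. The functor preserves finite sums, retracts and shifts in each variable. Hence
all its values lie in this subcategory, and $\beta$ is admissible.

By Proposition~\ref{prop:paths}, $\beta$ extends uniquely to a natural isomorphism $h_1F\to h_1G$
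lying over the symmetry of $h_1\cD$. This extension is natural in particular for the structure
isomorphisms of $\iota$. So \eqref{eq:hexagon} says that it satisfies the hexagon identities at all
triples of objects coming from $\cB$. Every object of $h_1\cK$ is isomorphic to such an object, so
by naturality the identities hold everywhere.
\end{proof}

\begin{remark}
The failure of $H$ to be faithful is visible only in Step~2 above, where the fibers of
\eqref{eq:Eq} are sets that may have more than one element. For instance, both $X$ and $X^{-1}$ lie
over $R_s$. This leaves room for a non-symmetric braiding over a symmetric one. Note also that the
braid relation $X_1X_2X_1\simeq X_2X_1X_2$ was never used. It is a consequence of
Theorem~\ref{thm:main}\eqref{main2}, being the naturality of $\beta_{1,2}$ with respect to $X$.
\end{remark}

\end{document}
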